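\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\theoremstyle{remark}
\newtheorem{Example}[theor]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\VV}{\mathbb V}
\newcommand{\G}{\mathbf G}
\newcommand{\bP}{\mathbf P}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\cD}{\mathcal D}
\newcommand{\FH}{\mathfrak H}
\newcommand{\FS}{\mathfrak S}
\newcommand{\Fg}{\mathfrak g}
\newcommand{\Fu}{\mathfrak u}
\newcommand{\Fz}{\mathfrak z}
\newcommand{\Ran}{\RR_{\mathrm{an}}}
\newcommand{\Rae}{\RR_{\mathrm{an},\exp}}
\newcommand{\nn}[1]{\langle #1\rangle}
\DeclareMathOperator{\End}{End}
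\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}
\title{Tameness of period maps without $SL_2$-orbit theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Klingler and
Bakker--Klingler--Tsimerman that the period map of a polarized
$\ZZ$-variation of Hodge structure on a smooth quasi-projective variety
is definable in $\Rae$. From the theory of degenerations we quote only
the Schwarz lemma, the monodromy theorem and the nilpotent orbit theorem.
The $SL_2$-orbit theorems, in one and in several variables, and the
multivariable Hodge norm estimates are replaced by an elementary
induction on Weil operators. The algebraicity of Hodge loci follows.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Arithmetic quotients}
Let $\G$ be a connected semi-simple $\QQ$-group and $G=\G(\RR)^+$. Fix a
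connected compact subgroup $M\subset G$, a maximal compact subgroup
$K\supset M$ and a torsion-free arithmetic subgroup
$\Gamma\subset\G(\QQ)\cap G$. Write
\[
\pi: G/M\longrightarrow S_{\Gamma,G,M}:=\Gamma\backslash G/M
\]
for the projection. We use two o-minimal structures: $\Ran$, generated by
the restricted analytic functions, and $\Rae$, which also contains the
real exponential \cite{vdDM}. The space $G/M$ is semi-algebraic. The
quotient $S_{\Gamma,G,M}$ is the interior of a compact real analytic
manifold with corners, the Borel--Serre compactification attached to $K$
\cite{BS,BJ}. A finite atlas of relatively compact charts therefore makes
it an $\Ran$-definable manifold. Definability always refers to this
structure, which is the one used in \cite{K18}.

\begin{theor}\label{quotients}
\begin{enumerate}
\item The restriction of $\pi$ to any Siegel set is $\Ran$-definable.
\item Hecke correspondences are $\Ran$-definable. So is any map
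$S_{\Gamma',G',M'}\to S_{\Gamma,G,M}$ induced by a $\QQ$-morphism
$\G'\to\G$ which intertwines the Cartan involutions of $K'$ and $K$.
\end{enumerate}
\end{theor}

This result comes from \cite{K18,BKT20}. Part (2) was first stated with
no condition on Cartan involutions, and was deduced from a theorem of Orr
\cite{Orr}; the need for such a condition was noticed later
\cite{OS,BKT23}. Only part (1) is needed for period maps. Part (2) will be
a by-product of our method.

\subsection{Tameness of period maps}
Let $\VV$ be a polarized variation of pure $\ZZ$-Hodge structure on a
smooth complex quasi-projective variety $S$. Take for $\G$ the adjoint
group of its generic Mumford--Tate group, and let $D=G/M$ be the
Mumford--Tate domain; see \cite{K17} for background. In this case only one
maximal compact subgroup $K$ contains $M$. After passing to a finite
\'etale cover of $S$, the variation has a period map with values in some
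$S_{\Gamma,G,M}$. Our purpose is a simpler proof of the main theorem of
\cite{K18}.

\begin{theor}\label{main}
The period map $\Phi_S:S\to S_{\Gamma,G,M}$ is definable in $\Rae$.
\end{theor}

The difficulty lies in the following local statement. Here $\Delta$ is the
unit disc and $\FH$ the upper half-plane, and we write $z_j=x_j+iy_j$.

\begin{theor}\label{siegel}
Let $\tilde\Phi:\FH^n\times\Delta^m\to D$ lift a period map
$(\Delta^*)^n\times\Delta^m\to S_{\Gamma,G,M}$ with unipotent monodromy.
For all $R,\eta>0$ and $0<r<1$, the image under $\tilde\Phi$ of
\[
\Sigma=\{(z,w)\;:\;|x_j|\le R,\ y_j\ge\eta,\ |w_k|\le r
\ \text{ for all } j,k\}
\]
is covered by finitely many Siegel sets.
\end{theor}

In one variable, Schmid derived this from his $SL_2$-orbit theorem
\cite[(5.29)]{Schmid}. The argument of \cite{K18} goes through the
multivariable $SL_2$-orbit theorem of Cattani, Kaplan and Schmid
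\cite{CKS}. The simplest earlier proof that we know is that of Bakker,
Klingler and Tsimerman \cite{BKT20,BKT23}. It uses the multivariable Hodge
norm estimates of \cite{CKS} and Kashiwara \cite{Ka} to reduce to curves,
applies Schmid's theorem on those curves, and then compares the Siegel
sets of $\G$ with those of a linear group.

The proof below needs none of these results. It quotes nothing from
\cite{Schmid} beyond the nilpotent orbit theorem, which the earlier proofs
also use. Even the existence of the limit mixed Hodge structure is proved
along the way. There are three steps.
\begin{enumerate}
\item Up to extraction, a sequence $F$ in $D$ lies in a Siegel set as soon
as its Weil operators $C_F$ become bounded after left multiplication by
elements of a $\QQ$-split torus (Lemma~\ref{criterion}).
\item This property passes from $F$ to $gF$ if $g$ tends to $1$ in Hodge
norm and the Hodge components of $g$ are bounded in a fixed basis
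(Lemma~\ref{perturb}).
\item Near the boundary, $\tilde\Phi$ is such a perturbation of a
nilpotent orbit which is homogeneous under a rational cocharacter.
Homogeneity removes one variable, so we can argue by induction. The same
induction supplies the bound on Hodge components required in (2).
\end{enumerate}

\subsection{Hodge loci}
The Hodge locus of $(S,\VV)$ consists of the points whose Mumford--Tate
group is smaller than the generic one. It is a countable union of
irreducible analytic subvarieties, called special. As in \cite{K18}, we
recover the theorem of Cattani, Deligne and Kaplan \cite{CDK}, which thus
also becomes independent of the $SL_2$-orbit theorems.

\begin{theor}\label{loci}
Every special subvariety of $(S,\VV)$ is a closed algebraic subvariety
of $S$.
\end{theor}

\subsection{Sources of the argument}
The proof of Theorem~\ref{quotients}(1), the passage from
Theorem~\ref{siegel} to Theorem~\ref{main}, and the strategy for
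Theorem~\ref{loci} are those of \cite{K18}.
Section~\ref{homogeneous} gives direct proofs of essentially known facts.
Lemma~\ref{sl2} is a form of the dictionary between split mixed Hodge
structures and representations of $\mathfrak{sl}_2$ \cite[\S3]{CKS}. The
idea of obtaining the limit mixed Hodge structure from the Schwarz lemma
and a rescaling is taken from Sabbah and Schnell \cite{SS}. In
Proposition~\ref{split}, the element $g_0$ is a variant of Deligne's
$e^{i\delta}$ \cite[(2.20)]{CKS}, and the normal form $u$ is that of
Cattani and Kaplan \cite[\S2]{CK}. Scaling out the smallest variable,
arguing with sequences and choosing rational gradings are devices from
\cite{CKS,CK,CDK}.

We have not found Lemma~\ref{criterion}, Lemma~\ref{perturb} or the
induction of Section~\ref{induction} in the literature. The first is an
intrinsic form of the reduction inequalities for quadratic forms used in
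\cite{BKT20}. The second is proved by the classical Wiener--Hopf
factorization argument.

\medskip\noindent
\emph{Convention.} We omit the index of sequences. The word ``bounded''
and the symbols $O(\cdot)$ and $\to$ refer to this index, unless another
parameter is named.

\section{Proof of Theorem~\ref{quotients}}

\subsection{Siegel sets}
We refer to \cite[\S2]{BJ} for the facts recalled here. Let $\theta$ be
the Cartan involution of $K$, and put $g^*=\theta(g)^{-1}$. Realize $G$ as
a closed group of real matrices of determinant $1$ in such a way that
$g^*$ is the transpose of $g$. Bounded subsets of $G$ are then relatively
compact.

Let $\bP$ be a parabolic $\QQ$-subgroup, possibly $\G$ itself. It gives a
semi-algebraic horospherical decomposition
\[
G=N_P\times A_P\times M_PK .
\]
Here $N_P$ is the unipotent radical of $\bP(\RR)\cap G$, and $A_PM_P$ is
its $\theta$-stable Levi subgroup. The group $A_P$ is central in $A_PM_P$,
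and $a^*=a$ for $a\in A_P$. If $\bS$ is the maximal $\QQ$-split central
torus of a Levi $\QQ$-subgroup of $\bP$, the conjugacy of Levi subgroups
gives
\begin{equation}\label{levi}
\bS(\RR)^+=n_0A_Pn_0^{-1}\quad\text{for some } n_0\in N_P .
\end{equation}
For $t>0$, let $A_{P,t}$ be the set of $a\in A_P$ with $a^\alpha\ge t$ for
all simple roots $\alpha$ of $\bP$. Then
\begin{equation}\label{contract}
a^{-1}na \text{ is bounded if $n\in N_P$ is bounded and } a\in A_{P,t}.
\end{equation}

A \emph{Siegel set} of $G$ is a set $U\times A_{P,t}\times\Omega$, where
$U\subset N_P$ and $\Omega\subset M_PK$ are bounded and semi-algebraic. A
Siegel set of $G/M$ is the image of such a set. Finitely many Siegel sets
cover $\Gamma\backslash G$ \cite[Prop.~2.5]{BJ}.

\subsection{A criterion}
Call a sequence $g$ in $G$ \emph{reduced} if there are a $\QQ$-split torus
$\bT\subset\G$ and a sequence $\tau$ in $\bT(\RR)^+$ such that $\tau gg^*$
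is bounded.

\begin{lem}\label{criterion}
A subset $B\subset G$ is covered by finitely many Siegel sets if and only
if every sequence in $B$ has a reduced subsequence.
\end{lem}

\begin{proof}
Take $\bP$, $\bS$ and $n_0$ as in \eqref{levi}. Let $a$ be a sequence in
$A_{P,t}$, and put $\tau=n_0a^{-2}n_0^{-1}\in\bS(\RR)^+$. By
\eqref{contract}, $\tau a^2$ is bounded. So $\tau gg^*$ is bounded if and
only if $\beta:=a^{-2}gg^*$ is. Writing $g=nalk$ with $n\in N_P$,
$l\in A_PM_P$ and $k\in K$, we have
\begin{equation}\label{beta}
\beta=(a^{-2}na^2)\,ll^*\,n^* .
\end{equation}
If $g$ stays in a Siegel set of $\bP$, we can choose $a$ so that $n$ and
$l$ are bounded. Then $\beta$ is bounded, and $g$ is reduced.

Conversely, let $\tau gg^*$ be bounded. Enlarge $\bT$ to a maximal
$\QQ$-split torus $\bS$. After extraction, $\tau^{-1}$ stays in one closed
Weyl chamber; let $\bP$ be the corresponding minimal parabolic
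$\QQ$-subgroup. Then $\tau=n_0a^{-2}n_0^{-1}$ with $a\in A_{P,1}$, and
$\beta$ is bounded. Since
$\tr\beta=\tr\big((a^{-1}g)(a^{-1}g)^*\big)$, the sequence
$a^{-1}gk^{-1}=(a^{-1}na)\,l$ is bounded in $N_P\rtimes A_PM_P$. Hence
$a^{-1}na$ and $l$ are bounded, and so is $a^{-2}na^2$ by
\eqref{contract}. Now \eqref{beta} shows that $n^*$ is bounded. Thus $n$
and $l$ are bounded, and our subsequence lies in a Siegel set.

Finally, there are countably many Siegel sets $\FS_1,\FS_2,\dots$ such
that every Siegel set lies in one of them. If $B$ is not covered by
finitely many, choose $g_\nu\in B\setminus(\FS_1\cup\dots\cup\FS_\nu)$.
No subsequence lies in a Siegel set, so none is reduced.
\end{proof}

\begin{Example}
Let $g\in SL_2(\RR)$ send $i$ to $x+iy$, with $y\ge1$, and let
$\tau=\mathrm{diag}(y^{-1},y)$. Then
\[
\tau gg^*=\begin{pmatrix}1+x^2/y^2& x/y^2\\ x&1\end{pmatrix}
\]
is bounded exactly when $x$ is. A norm estimate would bound
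$\tau^{1/2}gg^*\tau^{1/2}$ instead, and this gives only $x=O(y)$.
\end{Example}

\subsection{End of the proof}
(1) Identify $A_P$ with $(0,\infty)^d$ by the semi-algebraic coordinates
$a^{-\alpha}$, $\alpha$ simple. The projection $G\to S_{\Gamma,G,M}$
extends to a real analytic map from $N_P\times[0,\infty)^d\times M_PK$ to
the Borel--Serre compactification \cite[Props.~3.3, 6.3, 6.4]{BJ}. A
Siegel set is semi-algebraic and relatively compact in the source, so the
restriction of this map to it is $\Ran$-definable.

(2) Let $f:G'\to G$ be either a morphism as in the statement, or left
translation by some $q\in\G(\QQ)\cap G$. Then $f$ preserves reduced
sequences. This is clear in the first case, and in the second it follows
from $(q\tau q^{-1})(qg)(qg)^*=q(\tau gg^*)q^*$. Let $B\subset G'$ be a
finite union of Siegel sets covering $\Gamma'\backslash G'$. By
Lemma~\ref{criterion}, finitely many Siegel sets cover $f(B)$. The graph
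of the induced map is the image of $B$ under $(\pi',\pi\circ f)$, which is
definable by (1). A Hecke correspondence is a pair of maps of the second
kind. \qed

\section{Definability of period maps}

\subsection{Notation and quoted results}\label{inputs}
Let $V$ be the adjoint representation of $\G$, and let $Q$ be minus the
Killing form. Then $\G$ is the identity component of the automorphism
group of the Lie algebra $V$, and $\Fg\subset\End V$ is the algebra of
derivations. Each point of $D$ gives a Hodge structure of weight $0$ on
$V$. This embeds $D$, holomorphically and semi-algebraically, in a flag
variety of $V_\CC$.

Let $\cD\supset D$ be the set of flags $F$ in this variety which satisfy
$[F^p,F^q]\subset F^{p+q}$ and define a Hodge structure
$V_\CC=\bigoplus V^p$, $V^p=F^p\cap\bar F^{-p}$, polarized by $Q$. For
$|\lambda|=1$, let $\rho_F(\lambda)$ act on $V^p$ by $\lambda^p$. It is
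real and has determinant $1$. The Weil operator is $C_F=\rho_F(-1)$, and
the Hodge norm is given by $\|v\|_F^2=Q(C_Fv,\bar v)$. If $F_0\in D$ is
the base point, then $\theta$ is conjugation by $C_{F_0}$, so that
\begin{equation}\label{weil}
C_{gF_0}=gC_{F_0}g^{-1}=gg^*C_{F_0}\qquad(g\in G).
\end{equation}

An endomorphism has \emph{type} $r$ if it sends each $V^p$ to $V^{p+r}$.
Fix a Euclidean norm $|\cdot|$ on $V_\RR$ and extend it to $V_\CC$. On
$\End V_\CC$ we use the operator norms $|X|$ and $\|X\|_F$, and a third
norm
\[
\nn X_F=\sup_{|\lambda|=1}\big|\rho_F(\lambda)X\rho_F(\lambda)^{-1}\big| ,
\]
which measures the Hodge components of $X$ in a fixed basis. All three are
submultiplicative and invariant under complex conjugation. The projection
onto type $r$ is a Fourier coefficient of $\Ad\rho_F$, so it has norm at
most $1$ for both $\|\cdot\|_F$ and $\nn\cdot_F$. The adjoint $X^\dagger$
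of $X$ for the Hodge norm is the complex conjugate of the $Q$-transpose of
$C_FXC_F^{-1}$. Since $\|X\|_F^2\le\tr(XX^\dagger)$, there is a constant
$c_0$, independent of $F$, with
\begin{equation}\label{compare}
\|X\|_F\le c_0\nn X_F .
\end{equation}

A \emph{local period map} is a horizontal holomorphic map
$\tilde\Phi:\FH^n\times\Delta^m\to\cD$ which is multiplied by $e^{N_j}$
under $z_j\mapsto z_j+1$. Here $N_1,\dots,N_n\in\Fg_\QQ$ are commuting
nilpotent elements whose exponentials preserve a lattice. We put
$z\cdot N=\sum z_jN_j$ and $t_j=e^{2\pi iz_j}$.

We quote three results on degenerations.
\begin{enumerate}
\item[(A)] \emph{Schwarz lemma} \cite[(3.17)]{Schmid}. Horizontal
holomorphic maps from $\FH$ to a period domain decrease distances, for a
suitable invariant metric. The map $F\mapsto\|\cdot\|_F$ is equivariant,
hence Lipschitz. So for a horizontal holomorphic $\Theta:\FH^n\to\cD$ we
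have $\|v\|_{\Theta(z')}\le e^{c\,d(z,z')}\|v\|_{\Theta(z)}$, where $d$ is
the hyperbolic distance and $c$ is a constant.
\item[(B)] \emph{Monodromy theorem} \cite[(4.5)]{Schmid}. The monodromy of
a polarized $\ZZ$-variation on $\Delta^*$ is quasi-unipotent.
\item[(C)] \emph{Nilpotent orbit theorem} \cite[(4.12)]{Schmid}. A local
period map has the form $\tilde\Phi(z,w)=e^{z\cdot N}\Psi(t,w)$, with
$\Psi$ holomorphic from $\Delta^{n+m}$ to the flag variety. The flag
$F_\infty=\Psi(0)$ satisfies $N_jF_\infty^p\subset F_\infty^{p-1}$, and
there is an $\alpha$ such that $e^{z\cdot N}F_\infty\in\cD$ when all
$y_j>\alpha$.
\end{enumerate}
(Compatibility with the bracket in (C) is automatic, because it is a
closed $\G(\CC)$-invariant condition.) We also use two facts of linear
algebra.
\begin{enumerate}
\item[(D)] For a nilpotent operator $N$ there is a unique finite
filtration $W(N)$ with $NW_l\subset W_{l-2}$ and
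$N^l:\Gr^W_l\simeq\Gr^W_{-l}$ for $l\ge0$ \cite[1.6]{De80}.
\item[(E)] A mixed Hodge structure $(W,F)$ has a canonical bigrading
$I^{p,q}$ with $W_l=\bigoplus_{p+q\le l}I^{p,q}$ and
$F^r=\bigoplus_{p\ge r}I^{p,q}$ \cite[1.2]{De71}, \cite[(2.13)]{CKS}.
\end{enumerate}
Both constructions are functorial and compatible with tensor products.

\subsection{Theorem~\ref{siegel} implies Theorem~\ref{main}}
Choose a smooth compactification $\bar S$ of $S$ with normal crossing
boundary. Each point of $\bar S$ is the centre of a coordinate polydisc
which meets $S$ in $(\Delta^*)^n\times\Delta^m$. Finitely many of the
concentric polydiscs of radius $1/2$ cover $\bar S$, and on these the
coordinates are $\Ran$-definable. By (B), a substitution
$t_j\mapsto t_j^e$ makes the monodromy unipotent. It is therefore enough
to show that the period map of Theorem~\ref{siegel} is definable on each
set $p(\Sigma)$, where $p(z,w)=(t,w)$.

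The map $p|_\Sigma$ is $\Rae$-definable, and its image is relatively
compact in $\Delta^{n+m}$. Since $e^{z\cdot N}$ is polynomial in $z$,
(C) shows that $\tilde\Phi|_\Sigma$ is definable. By
Theorems~\ref{siegel} and~\ref{quotients}(1), so is
$\pi\circ\tilde\Phi|_\Sigma$. The graph of the period map over $p(\Sigma)$
is the image of $\Sigma$ under $(p,\pi\circ\tilde\Phi)$. \qed

\subsection{Reduction of Theorem~\ref{siegel} to a bound on Weil operators}
Call a sequence $(z,w)$ \emph{ordered} if $x$ is bounded,
$y_1\ge\dots\ge y_n\ge 1$, $y_n\to\infty$ and $w\to0$. For $n=0$ this just
means $w\to0$.

Every sequence in $\Sigma$ can be made ordered, as follows. Extract a
subsequence along which $w$ converges and each $z_j$ either converges in
$\FH$ or has $y_j\to\infty$. Restrict the convergent coordinates to small
discs centred at their limits, and regard them all as $w$-variables.
Extract again and renumber the remaining ones.

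By \eqref{weil} and Lemma~\ref{criterion}, Theorem~\ref{siegel} thus
follows from part (a) of the next theorem, with $\bT_0=1$. Part (b) and the
torus $\bT_0$ are there to make the induction work. Let
$\Fz_j\subset\End V_\CC$ be the centralizer of $N_1,\dots,N_{j-1}$, and
put $y_{n+1}=1$.

\begin{theor}\label{bound}
Let $\tilde\Phi$ be a local period map, $(z,w)$ an ordered sequence, and
$F=\tilde\Phi(z,w)$. Let $\bT_0\subset\G$ be a $\QQ$-split torus which
acts by scalars on the span of $N_1,\dots,N_n$. After extraction, the
following hold.
\begin{enumerate}
\item[(a)] There are a $\QQ$-split torus $\bT$ with
$\bT_0\subset\bT\subset\G$ and a sequence $\tau$ in $\bT(\RR)^+$ such that
$\tau C_F$ is bounded.
\item[(b)] There is a constant $c>0$ such that
$\nn X_F\le c\,y_j^c\,|X|$ for all $1\le j\le n+1$ and all $X\in\Fz_j$.
\end{enumerate}
\end{theor}

\subsection{A perturbation lemma}

\begin{lem}\label{perturb}
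Let $F$ and $gF$ be sequences in $\cD$, with $g\in GL(V_\CC)$. Suppose
that $\nn g_F$ is bounded and that $\|g-1\|_F\to0$. Then
$\rho_{gF}(\lambda)\rho_F(\lambda)^{-1}$ and its inverse are bounded,
uniformly in $\lambda$.
\end{lem}

\begin{proof}
We may discard finitely many terms. By the Cayley--Hamilton theorem, an
invertible operator $L$ on any normed space of dimension $d$ satisfies
\begin{equation}\label{CH}
\|L^{-1}\|\le 2^d\,\|L\|^{d-1}/|\det L| .
\end{equation}
We have $\det g\to1$. Applying \eqref{CH} to
$\rho_F(\lambda)g\rho_F(\lambda)^{-1}$, we see that $\nn{g^{-1}}_F$ is
bounded. So $f=\bar g^{-1}g$ has $\nn f_F$ bounded and $\|f-1\|_F\to0$.

Let $\Pi$ be the projection of $\End V_\CC$ onto the sum $E$ of the
negative types, and define $L:E\to E$ by $L(X)=\Pi(Xf)$. For the norm
$\|\cdot\|_F$ we have $L-1\to0$, so $\det L\to1$. For the norm
$\nn\cdot_F$ the operator $L$ is bounded, and therefore so is $L^{-1}$, by
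\eqref{CH}. Put $X=-L^{-1}\Pi(f)$. Then $\nn X_F$ is bounded and
$\Pi((1+X)f)=0$, which means that $(1+X)f$ preserves $F$. Since $X\in E$,
the operator $1+X$ is unipotent and preserves $\bar F$. Therefore
\[
\gamma:=\bar g\,(1+X)^{-1}=g\,\big((1+X)f\big)^{-1}
\]
sends $F$ to $gF$ and $\bar F$ to $\overline{gF}$. It follows that
$\rho_{gF}=\gamma\rho_F\gamma^{-1}$, and so
\[
\big|\rho_{gF}(\lambda)\rho_F(\lambda)^{-1}\big|
=\big|\gamma\cdot\rho_F(\lambda)\gamma^{-1}\rho_F(\lambda)^{-1}\big|
\le\nn\gamma_F\,\nn{\gamma^{-1}}_F .
\]
The right side is bounded, because $(1+X)^{-1}$ is a finite geometric
series. The inverse is bounded too, since the determinant is $1$.
\end{proof}

\subsection{Homogeneous nilpotent orbits}\label{homogeneous}
Given a semi-simple operator $Y$, we say that an endomorphism $X$ has
\emph{degree} $d$ if $[Y,X]=dX$. In the next lemma the bracket of $V$
plays no role, and $Q$ may be any real symmetric form.

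\begin{lem}\label{sl2}
Let $Y$ and $N$ be real infinitesimal isometries of $Q$, with $Y$
semi-simple with integer eigenvalues and $[Y,N]=-2N$. Let $\hat F$ be a
$Y$-stable flag with $N\hat F^p\subset\hat F^{p-1}$. Suppose that
$F=e^{iN}\hat F$ is a Hodge structure of weight $0$ polarized by $Q$. Put
$V_l=\ker(Y-l)$. Then:
\begin{enumerate}
\item $C_FY=-YC_F$;
\item $N^l:V_l\to V_{-l}$ is bijective for $l\ge0$, and $\hat F$ induces a
Hodge structure of weight $l$ on each $V_l$;
\item if $X$ commutes with $N$ and has degree $-l$, then only degrees
$\ge-l$ occur in $\rho_F(\lambda)X\rho_F(\lambda)^{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Types and adjoints refer to $F$. A real infinitesimal isometry $X$
satisfies $X^\dagger=-C_FXC_F^{-1}$, so its components of type $r$ satisfy
$X_r^\dagger=-(-1)^rX_{-r}$. Now $N$ has only types $\ge-1$, and
$Z=e^{iN}Ye^{-iN}=Y+2iN$ has only types $\ge0$. Hence
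\[
N=\xi-\tfrac i2b+\xi^\dagger,\qquad Y=-2i\xi+a+2i\xi^\dagger,\qquad
Z=a+b+4i\xi^\dagger ,
\]
where $\xi$ has type $-1$, and $a=-a^\dagger$ and $b=b^\dagger=-\bar b$
have type $0$. Put $\kappa=[a,b]$, which is self-adjoint. The components
of types $-1$ and $0$ of the relation $[Z,N]=-2N$ read
\[
[a+b,\xi]=-2\xi,\qquad 8[\xi^\dagger,\xi]=2b+\kappa .
\]
Give $\End V_\CC$ the Hilbert--Schmidt norm, and let $A=\ad(a+b)+2$. Then
$A\xi=0$, $A^\dagger=\ad(b-a)+2$ and $[A,A^\dagger]=2\ad\kappa$. Since
$\tr(\kappa b)=0$, we get
\[
\|A^\dagger\xi\|^2=2\tr\big([\kappa,\xi]\xi^\dagger\big)
=2\tr\big(\kappa[\xi,\xi^\dagger]\big)=-\tfrac14\|\kappa\|^2 .
\]
So $\kappa=0$ and $A^\dagger\xi=0$. Hence $[b,\xi]=-2\xi$, and $a$
commutes with $\xi$ and $\xi^\dagger$. Thus $Y$ is normal. Its eigenvalues
are real, so $Y=Y^\dagger$ and $a=0$. This proves (1).

The formulas above now give $[N^\dagger,N]=Y$ and
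$[Y,N^\dagger]=2N^\dagger$. So $(N^\dagger,Y,N)$ is a representation of
$\mathfrak{sl}_2$, whose image is spanned by $\xi,b,\xi^\dagger$. This
gives the first half of (2). Let $H$ act by $2p$ on $V^p$. Then $H_0=H-b$
commutes with $\mathfrak{sl}_2$, and $\bar H_0=-H_0$. The operator
\[
e^{iN}(H_0+Y)e^{-iN}=H_0+Z=H+4i\xi^\dagger
\]
preserves $F$ and acts by $2p$ on $\Gr_F^p$. Hence $H_0+Y$ is semi-simple
with even eigenvalues, and $\hat F^p$ is the sum of its eigenspaces with
eigenvalue $\ge2p$. In $V_l$, the $2p$-eigenspace is $\ker(H_0-2p+l)$, and
complex conjugation exchanges it with the $2(l-p)$-eigenspace. This
proves (2).

In (3), $X$ is a lowest weight vector of weight $-l$. It lies in the
isotypic component of $\End V_\CC$ whose weights run from $-l$ to $l$.
This component is stable under $\ad b$ and $\ad H_0$. So it is stable
under $\ad H$, and hence under $\Ad\rho_F(\lambda)$.
\end{proof}

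\begin{prop}\label{split}
Let $\tilde\Phi$ and $\bT_0$ be as in Theorem~\ref{bound}, with $n\ge1$.
There are $Y\in\Fg_\QQ$, a flag $\hat F$, an element $g_0\in GL(V_\CC)$
and a holomorphic $GL(V_\CC)$-valued function $u$ such that
\[
\Psi(t,w)=u(t,w)\,g_0\hat F
\]
near the origin, with the following properties.
\begin{enumerate}
\item $Y$ is semi-simple with integer eigenvalues and commutes with
$\bT_0$. Each $N_j$ has degree $-2$.
\item $\hat F$ is $Y$-stable, $N_j\hat F^p\subset\hat F^{p-1}$, and
$e^{z\cdot N}\hat F\in\cD$ for all $z\in\FH^n$.
\item $g_0$ commutes with all $N_j$, and only negative degrees occur in
$g_0-1$.
\item $u(0)=1$, and $u(t,w)$ commutes with $N_j$ when $t_j=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\Theta(z)=e^{z\cdot N}F_\infty$. Let $\|\cdot\|_s$ be the Hodge norm
of $\Theta(is,\dots,is)$; all estimates in this proof are for real
$s\to\infty$. For fixed $z\in\FH^n$, the points $sz$ and $(is,\dots,is)$
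stay at bounded hyperbolic distance in $(\FH+i\alpha)^n$. So (A) gives,
uniformly in $v$,
\begin{equation}\label{harnack}
\|v\|_{\Theta(sz)}\asymp\|v\|_s .
\end{equation}

\emph{Step 1: the growth filtration.}
By Cramer's rule the Hodge projectors of $\Theta(is,\dots,is)$ are
rational functions of $s$, and hence so is the Gram matrix of
$\|\cdot\|_s$. Therefore
\[
W_l=\{v\in V_\RR:\|v\|_s=O(s^{l/2})\}
\]
is a finite filtration; say $W_L=V_\RR$. Let $Y$ be any real grading of
$W$, that is, an operator with $(Y-l)W_l\subset W_{l-1}$ for all $l$. We
claim that, uniformly in $v$,
\begin{equation}\label{growth}
\|v\|_s\asymp|s^{Y/2}v| .
\end{equation}
The bound $\|v\|_s=O(|s^{Y/2}v|)$ follows by decomposing $v$ into
eigenvectors of $Y$.

For the converse, the Gram--Schmidt process gives a
$\|\cdot\|_s$-orthonormal basis of $V_\RR$ whose members are convergent
Laurent series $e(s)=\sum_l s^{-l/2}e_l$. It suffices to show that each
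$|s^{Y/2}e(s)|$ is bounded. The tail $\sum_{l\ge L}s^{-l/2}e_l$ is bounded
for both norms in \eqref{growth}. Let $f(s)$ be the remaining finite sum,
so that $\|f(s)\|_s=O(1)$. For fixed $\mu>0$, \eqref{harnack} gives
\[
\Big\|\sum_{l<L}\mu^{-l/2}s^{-l/2}e_l\Big\|_s=\|f(\mu s)\|_s
\asymp\|f(\mu s)\|_{\mu s}=O(1).
\]
Taking several values of $\mu$ and inverting a Vandermonde matrix, we find
that each $\|s^{-l/2}e_l\|_s$ is bounded. So $e_l\in W_l$, and
$|s^{Y/2}f(s)|$ is bounded. This proves \eqref{growth}.

\emph{Step 2: rescaling.}
The operator $e^{sN_j}$ is an isometry from $\|\cdot\|_s$ to the Hodge
norm of $\Theta(is,\dots,s+is,\dots,is)$. By \eqref{harnack} it is bounded
for $\|\cdot\|_s$. So is its logarithm $sN_j$, which is a fixed polynomial
in it. Also $|Q(v,v')|\le\|v\|_s\|v'\|_s$. By \eqref{growth},
\[
N_{j,s}=s\cdot s^{Y/2}N_js^{-Y/2}\quad\text{and}\quad
Q_s=Q(s^{-Y/2}\,\cdot\,,s^{-Y/2}\,\cdot\,)
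\]
are therefore bounded. They are Laurent polynomials in $s^{1/2}$, so they
converge to their constant terms $\hat N_j$ and $\hat Q$. Thus
$N_jW_l\subset W_{l-2}$, the operator $\hat N_j$ is the part of degree
$-2$ of $N_j$, and $Y$ and $\hat N_j$ are infinitesimal isometries of
$\hat Q$. Likewise $s^{Y/2}F_\infty$ converges to the $Y$-stable flag
$\hat F$ which agrees with $F_\infty$ on $\Gr^W$. In the limit,
$\hat N_j\hat F^p\subset\hat F^{p-1}$.

Fix $z\in\FH^n$. The flags $s^{Y/2}\Theta(sz)$ converge to
$e^{z\cdot\hat N}\hat F$. They are Hodge structures polarized by $Q_s$,
and by \eqref{harnack} and \eqref{growth} their Hodge norms are uniformly
equivalent to $|\cdot|$. So their Hodge projectors are bounded. Passing to
a limit point of these projectors, we find that
\begin{equation}\label{limit}
e^{z\cdot\hat N}\hat F\text{ is a Hodge structure polarized by }\hat Q .
\end{equation}

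\emph{Step 3: choice of $Y$.}
Apply Lemma~\ref{sl2}(2) to $\hat Q$, $Y$, $\sum\hat N_j$ and $\hat F$. It
shows that $W=W(\sum N_j)$ and that $(W,F_\infty)$ is a mixed Hodge
structure. By (D), $W$ is rational, stable under $\bT_0$, and compatible
with the bracket. So the bracket is a morphism of mixed Hodge structures,
and each $N_j$ is a morphism of type $(-1,-1)$. By (E), the operator
$Y_\infty$ acting by $p+q$ on $I^{p,q}$ is thus a solution of
\[
Y\in\Fg_\CC,\qquad (Y-l)W_l\subset W_{l-1},\qquad [Y,N_j]=-2N_j
\qquad\text{for all } l,j .
\]
The solutions form an affine space which is defined over $\QQ$ and stable
under $\bT_0$. Take a rational solution, and let $Y$ from now on be its
component of weight zero for $\bT_0$. This is again a rational solution,
so (1) holds. Apply Step 2 to this $Y$. Now $\hat Q=Q$, $\hat N_j=N_j$ and
$s^{Y/2}\in G$, so \eqref{limit} gives (2).

Let $g_0$ be the automorphism which carries the eigenspaces of $Y$ to
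those of $Y_\infty$ and induces the identity on $\Gr^W$. The flags
$g_0\hat F$ and $F_\infty$ are $Y_\infty$-stable and agree on $\Gr^W$, so
they are equal. The operators $g_0^{-1}N_jg_0$ and $N_j$ have degree $-2$
and agree on $\Gr^W$, so they are equal too. This gives (3).

\emph{Step 4: choice of $u$.}
Put $J^p=\bigoplus_qI^{p,q}$. Let $\Fu_r$ be the space of endomorphisms
sending each $J^p$ to $J^{p-r}$, and let $\Fu=\bigoplus_{r\ge1}\Fu_r$. Note
that $N_j\in\Fu_1$. The map $u\mapsto uF_\infty$ identifies the group
$1+\Fu$ with an open cell of the flag variety. So near the origin
$\Psi=uF_\infty$, where $u\in1+\Fu$ is holomorphic and $u(0)=1$. The
operator
\[
(e^{z\cdot N}u)^{-1}\frac{\partial(e^{z\cdot N}u)}{\partial z_j}
=u^{-1}N_ju+2\pi i\,t_j\,u^{-1}\frac{\partial u}{\partial t_j}
\]
lies in $\Fu$. By horizontality it sends $F_\infty^p$ into
$F_\infty^{p-1}$, so it lies in $\Fu_1$. By continuity,
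$u^{-1}N_ju\in\Fu_1$ when $t_j=0$. But $u^{-1}N_ju-N_j$ lies in
$\bigoplus_{r\ge2}\Fu_r$, so it vanishes when $t_j=0$. This gives (4).
\end{proof}

\subsection{Proof of Theorem~\ref{bound}}\label{induction}
We use induction on $n$. For $n=0$ the sequence $F$ converges in $\cD$,
and we take $\bT=\bT_0$ and $\tau=1$. Let $n\ge1$, and take $Y$, $\hat F$,
$g_0$ and $u$ from Proposition~\ref{split}. Put $s=y_n$ and
\[
F'=e^{i(y/s)\cdot N}\hat F,\qquad F''=e^{iy\cdot N}\hat F=s^{-Y/2}F' .
\]
We prove (a) and (b) first for $F'$, then for $F''$, and finally for $F$.

\subsubsection{The sequence $F'$}
This is the value of the local period map $z\mapsto e^{z\cdot N}\hat F$ on
the sequence $iy/s$, whose last coordinate is constant. When we make this
sequence ordered, only the first $n'<n$ variables remain $z$-variables.
The torus $\bT_0$ and the cocharacter $\mu\mapsto\mu^Y$ generate a
$\QQ$-split torus, which acts by scalars on the span of the $N_j$. Apply
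the induction hypothesis with this torus. We obtain $\bT\supset\bT_0$ with
$s^Y\in\bT(\RR)^+$, and $\tau'\in\bT(\RR)^+$ with $\tau'C_{F'}$ bounded.
We also obtain
\begin{equation}\label{prime}
\nn X_{F'}\le c\,y_j^c\,|X|\qquad(X\in\Fz_j,\ 1\le j\le n+1),
\end{equation}
because $y_j/s\le y_j$ for $j\le n'$, while $\Fz_j\subset\Fz_{n'+1}$ for
$j>n'$.

\subsubsection{The sequence $F''$}
Lemma~\ref{sl2} applies to $F'$, with $(y/s)\cdot N$ in place of $N$. By
part (1) of that lemma,
\[
C_{F''}=s^{-Y/2}C_{F'}s^{Y/2}=s^{-Y}C_{F'} .
\]
So (a) holds for $F''$, with $\tau=\tau's^Y$. For (b), note that each
$\Fz_j$ is stable under $\ad Y$, and that
\begin{equation}\label{three}
\Ad\rho_{F''}(\lambda)
=\Ad(s^{-Y/2})\circ\Ad\rho_{F'}(\lambda)\circ\Ad(s^{Y/2}).
\end{equation}
If $j\le n$ then $s\le y_j$, so (b) follows from \eqref{prime} with a
larger $c$. For $j=n+1$ we may assume that $X\in\Fz_{n+1}$ has a single
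degree $-l$. Read \eqref{three} from right to left. The first map
multiplies $X$ by $s^{-l/2}$. The second is bounded on $\Fz_{n+1}$ by
\eqref{prime}, and it produces only degrees $\ge-l$ by
Lemma~\ref{sl2}(3). On these degrees the third map has norm $O(s^{l/2})$.
So (b) holds for $F''$.

For the same $X$, \eqref{compare} and \eqref{prime} also give
\begin{equation}\label{small}
\|X\|_{F''}=\|\Ad(s^{Y/2})X\|_{F'}=O\big(s^{-l/2}|X|\big).
\end{equation}

\subsubsection{The sequence $F$}
Since $g_0$ commutes with the $N_j$, we have $F=gF''$ with
\[
g=e^{x\cdot N}\cdot\big(e^{iy\cdot N}\,u(t,w)\,e^{-iy\cdot N}\big)\cdot g_0 .
\]
We check that each of the three factors is bounded for $\nn\cdot_{F''}$
and tends to $1$ for $\|\cdot\|_{F''}$.

The operators $e^{x\cdot N}-1$ and $g_0-1$ are bounded, lie in
$\Fz_{n+1}$, and involve only negative degrees. So the claim for the outer
factors follows from (b) for $F''$ and from \eqref{small}.

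For the middle factor write $u(t,w)=1+\sum_{j=1}^{n+1}X_j$, where
$X_{n+1}=u(0,w)-1$ and
\[
X_j=u(0,\dots,0,t_j,\dots,t_n,w)-u(0,\dots,0,t_{j+1},\dots,t_n,w)
\qquad(j\le n).
\]
Then $X_j\in\Fz_j$ by Proposition~\ref{split}(4). Moreover
$|X_j|=O(e^{-2\pi y_j})$ for $j\le n$, and $|X_{n+1}|\to0$. Conjugation by
$e^{iy\cdot N}$ preserves $\Fz_j$, and acts on it by a polynomial in
$y_j,\dots,y_n$ alone. By (b) for $F''$, there is therefore a constant
$c'$ such that
\[
\nn{e^{iy\cdot N}X_je^{-iy\cdot N}}_{F''}=O\big(y_j^{c'}|X_j|\big)
\longrightarrow0\qquad(1\le j\le n+1).
\]
Together with \eqref{compare}, this proves the claim for the middle
factor.

Thus Lemma~\ref{perturb} applies to $F''$ and $g$. It gives
$\rho_F(\lambda)=B(\lambda)\rho_{F''}(\lambda)$, with $B(\lambda)^{\pm1}$
uniformly bounded. Hence $\nn X_F=O(\nn X_{F''})$, uniformly in $X$, which
proves (b). Since Weil operators are involutions, we also have
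$\tau C_F=\tau C_{F''}B(-1)^{-1}$, which proves (a). This completes the
proof of Theorem~\ref{bound}, and with it those of Theorems~\ref{siegel}
and~\ref{main}. \qed

\section{Hodge loci: proof of Theorem~\ref{loci}}

For $F_1\in D$, let $\G'\subset\G$ be the derived group of the
Mumford--Tate group of $F_1$. Put $G'=\G'(\RR)^+$ and $D'=G'F_1$. The
special subvarieties of $S$ are the irreducible components of the
countably many sets $\Phi_S^{-1}(\pi(D'))$; see \cite{K17}. The
holomorphic map $(\Gamma\cap G')\backslash D'\to\Gamma\backslash D$ is
proper \cite[Ch.~X]{Rag}, so $\pi(D')$ is a closed analytic subset.

We show that $\pi(D')$ is definable. Conjugation by $C_{F_1}$ restricts to
a Cartan involution of $G'$. Choose a finite union $B\subset G'$ of Siegel
sets for this involution which covers $(\Gamma\cap G')\backslash G'$. Then
$\pi(D')=\pi(BF_1)$. Apply Lemma~\ref{criterion} to $\G'$, and use
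\eqref{weil} with base point $F_1$. We find that every sequence $F$ in
$BF_1$ has a subsequence for which $\tau C_F$ is bounded, with $\tau$ in a
$\QQ$-split torus of $\G'\subset\G$. By \eqref{weil} and
Lemma~\ref{criterion} for $\G$, finitely many Siegel sets of $D$ cover the
semi-algebraic set $BF_1$. So $\pi(D')$ is definable by
Theorem~\ref{quotients}(1).

By Theorem~\ref{main}, the closed analytic subset $\Phi_S^{-1}(\pi(D'))$
of $S$ is $\Rae$-definable. Peterzil and Starchenko proved that a closed
analytic subset of a smooth complex algebraic variety is algebraic if it
is definable in an o-minimal expansion of $\Ran$
\cite[Theorem~4.4, Corollary~4.5]{PS}. So this subset and its irreducible
components are algebraic. \qed

\end{document}
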